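\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}

\title[A $2$-adic condition for rationality]{A $2$-adic condition for rationality of linear spaces on real intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth real intersection of two quadrics of even dimension $d$, with non-empty connected real locus. We prove that $X$ is $\R$-rational, except possibly when $X$ contains no real line and $X(\R)\cong S^i\times S^j$ with $i$ and $j$ of different $2$-adic valuations. If $m$ is the odd part of $d$, this leaves $(m-1)/2$ isotopy classes, which we do not decide. The result is a case of a rationality theorem for all the Fano schemes $F_r(X)$ of non-maximal linear spaces. To prove it, we classify the generic fibers of the hyperbolic reductions of the pencil up to birational equivalence over $\R(t)$. A complete invariant is the Witt index at the real points of the base, rounded up to a multiple of a suitable power of $2$.
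\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\P^N$ be a smooth complete intersection of two quadrics over $\R$, and let $F_r(X)$ be its Fano scheme of $r$-planes. A real line on $X$ makes $X$ rational over $\R$. More generally, Ji and Suzuki showed that a real $(r+1)$-plane makes $F_r(X)$ rational \cite[Theorem 1.1]{JS}. In the other direction, a smooth projective $\R$-rational variety has non-empty connected real locus. This paper concerns the varieties that satisfy the necessary condition but not the sufficient one.

In dimension three they are irrational, by work of Hassett--Tschinkel \cite{HT} and Benoist--Wittenberg \cite{BW}. In dimensions two and four they are rational, by Comessatti \cite{Com} and Hassett--Koll\'ar--Tschinkel \cite{HKT}. Our first result extends the latter two theorems to every even dimension, apart from a short list of isotopy classes. We label isotopy classes by their Krasnov invariants (Section~\ref{sec:reduction}), and we write $v_2$ for the $2$-adic valuation.

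\begin{thm}\label{thm:X}
Let $X$ be a smooth real complete intersection of two quadrics of even dimension $d\geq 2$, and assume that $X(\R)$ is non-empty and connected. Then $X$ is $\R$-rational, except possibly when its Krasnov invariant is
\[
(i+1,j+1,1),\qquad i,j>0,\quad i+j=d,\quad v_2(i)\neq v_2(j).
\]
If $m$ is the odd part of $d$, there are exactly $(m-1)/2$ such exceptional classes.
\end{thm}

In the class $(i+1,j+1,1)$ the real locus is $S^i\times S^j$ (Example~\ref{exmp:spheres}). For instance, in dimension $12$ the theorem proves rationality for the real loci $S^2\times S^{10}$ and $S^6\times S^6$, and leaves only $S^4\times S^8$. The new cases are those with $i,j$ even and $d>4$. We make no claim of novelty for $i,j$ odd or for the class $(d+1)$, where one may compare the constructions of \cite{HKT}.

Theorem~\ref{thm:X} is deduced from a statement about all the Fano schemes. Let $\cQ\to\P^1$ be the pencil of quadrics containing $X$. Write $U_a\subset\P^1(\R)$ for the closure of the set of smooth members that contain a real $a$-plane. The number of connected components of $U_a$ depends only on the isotopy class of $X$.

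\begin{thm}\label{thm:fano}
Let $X\subset \P^N$ be a smooth real complete intersection of two quadrics with $N$ even. Let $0\leq r\leq N/2-2$, and put $e=v_2(N-2r-2)$. Assume that $F_r(X)(\R)\neq\emptyset$ and that
\begin{equation}\label{eq:condition}
U_a \text{ is connected whenever } r+1\leq a<N/2 \text{ and } a\equiv r+1 \pmod{2^e}.
\end{equation}
Then $F_r(X)$ is $\R$-rational.
\end{thm}

The connectedness of $U_{r+1}$ is necessary for rationality (Lemma~\ref{lem:necessary}). When it is the only requirement in \eqref{eq:condition}, we obtain a criterion.

\begin{cor}\label{cor:power}
In the setting of Theorem~\ref{thm:fano}, without the assumptions on $F_r(X)(\R)$ and the $U_a$, suppose that $N-2r-2$ is a power of $2$. Then $F_r(X)$ is $\R$-rational if and only if $F_r(X)(\R)$ is non-empty and connected.
\end{cor}

The case $N-2r-2=2$ is \cite[Theorem 1.5]{JS}, and the case $(r,N)=(0,6)$ is \cite[Theorem 1.1]{HKT}. For the pairs $(r,N)$ of the corollary, rationality is thus an isotopy invariant, a question raised in \cite[Section 5.3]{JS}.

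If $X$ contains a real $r$-plane, then $F_r(X)$ is birational to a symmetric power of the hyperbolic reduction $\cQ^{(r)}$. This is a quadric fibration over $\P^1$, whose generic fiber is given by a quadratic form $q^{(r)}$ over $\R(t)$ in $N-2r-1$ variables. For a form $q$ over $\R(t)$, let $w_q(x)$ be the Witt index of its specialization at $x\in\R$, which is defined for all but finitely many $x$. The result behind Theorem~\ref{thm:fano} is the following classification.

\begin{thm}\label{thm:classification}
Let $N$ be even, let $0\leq r\leq N/2-2$, and put $d=N-2r-2$ and $e=v_2(d)$. Assume that $X\subset\P^N$ contains a real $r$-plane but no real $(r+1)$-plane. For a non-degenerate form $q'$ over $\R(t)$ in $d+1$ variables, the following are equivalent:
\begin{enumerate}
\item\label{item:bir} the quadrics $q^{(r)}=0$ and $q'=0$ are birational over $\R(t)$;
\item\label{item:stbir} they are stably birational over $\R(t)$;
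\item\label{item:round} $\lceil w_{q^{(r)}}(x)/2^e\rceil=\lceil w_{q'}(x)/2^e\rceil$ for all but finitely many $x\in\R$.
\end{enumerate}
Moreover, \eqref{eq:condition} holds if and only if there is a birational map $\cQ^{(r)}\dashrightarrow\P^d$ over $\R$ that transforms the fibers of $\cQ^{(r)}\to\P^1$ into a pencil of quadrics with smooth general member.
\end{thm}

We do not decide whether $F_r(X)$ is rational when its real locus is connected, it has no real $(r+1)$-plane to project from, and \eqref{eq:condition} fails. In particular, the class $(5,3,1)$ of sixfolds left open in \cite[Section 6.2]{HKT} remains open. The last assertion of Theorem~\ref{thm:classification} shows that \eqref{eq:condition} is the exact limit of our construction. It is not an irrationality statement.

The elementary birational map that we use is the transposition of Ahmad and Ohm \cite{AO}; see also Totaro \cite{Tot}, where such maps are applied to multiples of Pfister forms. Our contribution is to iterate it along the Pfister forms of dimensions $2,4,\dots,2^e$, choosing a new diagonalization at each stage, and to determine exactly what the iteration preserves. For the latter we use connections between Tate motives, following Vishik \cite{Vis04,Vis11}.

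\subsection{Outline}
Section~\ref{sec:prelim} collects results on quadratic forms over $\R(t)$, hyperbolic reductions, and motives of quadrics. In Section~\ref{sec:maps} we construct the birational maps. Theorems~\ref{thm:X} and~\ref{thm:fano} and Corollary~\ref{cor:power} are proved in Section~\ref{sec:rationality}, without using motives. Theorem~\ref{thm:classification} is proved in Section~\ref{sec:converse}.

\subsection*{Notation}
We put $F=\R(t)$. Fields have characteristic different from $2$, and quadratic forms are non-degenerate unless they are members of a pencil. For forms $q,q'$ of dimension at least $3$ over a field $K$, we write $K(q)$ for the function field of the projective quadric $q=0$, and $q\approx q'$ if $K(q)$ and $K(q')$ are $K$-isomorphic. Two forms are \emph{similar} if one is isometric to a scalar multiple of the other.

\section{Preliminaries}\label{sec:prelim}

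\subsection{Quadratic forms over $\R(t)$}
A \emph{step function} is a locally constant integer-valued function on the complement of a finite subset of $\R$. We identify two step functions that agree outside a finite set.

Let $q=\langle a_1,\dots,a_n\rangle$ be a form over $F$, and let $\nu_q(x)$ be the number of indices $i$ with $a_i(x)<0$. The step function $\nu_q$ depends only on the isometry class of $q$, and
\[
w_q=\min(\nu_q,\,n-\nu_q).
\]
Every step function $\nu$ with values in $\{0,\dots,n\}$ is of the form $\nu_q$: take for $a_i$ a non-zero polynomial that is negative exactly where $\nu\geq i$.

We use Witt's theorem \cite[Satz 22]{Witt}: a form $q$ over $F$ of dimension at least $3$ is isotropic if $w_q(x)>0$ for all but finitely many $x$. It has the following standard consequence.

\begin{lem}\label{lem:witt}
Let $q,q'$ be forms of the same dimension $n$ over $F$ with $\nu_q=\nu_{q'}$.
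\begin{enumerate}
\item\label{item:isometric} If $\det q=\det q'$ in $F^\times/F^{\times2}$, then $q\cong q'$.
\item\label{item:similar} If $n$ is odd, then $q$ and $q'$ are similar.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{item:isometric}: The anisotropic part of $q\perp-q'$ has signature zero at almost every real point, so its dimension is at most $2$ by Witt's theorem. It has even dimension and trivial signed discriminant, so it is zero.

\eqref{item:similar}: The function $c=\det q/\det q'$ is positive at almost every real point. Hence $cq'$ has the same step function $\nu$ and the same determinant as $q$, and \eqref{item:isometric} applies.
\end{proof}

\subsection{Hyperbolic reductions and signatures}\label{sec:reduction}
Let $X=\{Q_0=Q_1=0\}\subset\P^N$ be smooth, with $N$ even and $Q_1$ non-degenerate. Let $0\leq r\leq N/2-2$, put $d=N-2r-2$, and suppose that $X$ contains a real $r$-plane. Then the form $Q_0+tQ_1$ over $F$ is the orthogonal sum of $r+1$ hyperbolic planes and a form $q^{(r)}$ of dimension $d+1$.

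\begin{thm}[{\cite[Theorem 1.3, Lemma 3.1, Proposition 3.2]{JS}}]\label{thm:JS}
The hyperbolic reduction $\cQ^{(r)}$ is a smooth projective variety of dimension $d$, fibered in quadrics over $\P^1$ with generic fiber $q^{(r)}=0$. The Fano scheme $F_r(X)$ is $\R$-birational to $\Sym^{r+1}\cQ^{(r)}$. The form $q^{(r)}$ is isotropic if and only if $X$ contains a real $(r+1)$-plane.
\end{thm}

The case $r=0$ goes back to \cite[Theorem 3.2]{CTSSD}. We also recall that $F_r(X)$ is smooth and geometrically connected \cite[Lemma 2.1]{JS}.

For almost all $x$, the Witt index of $Q_0+xQ_1$ is $w_{q^{(r)}}(x)+r+1$. Therefore
\begin{equation}\label{eq:U}
U_{r+1+b}=\overline{\{x\mid w_{q^{(r)}}(x)>b\}}\subset\P^1(\R)\qquad(0\leq b<d/2).
\end{equation}

Since $X$ is smooth, the polynomial $\det(Q_0+tQ_1)$ has $N+1$ distinct complex roots. So $\nu_{q^{(r)}}$ has at most $N+1$ jumps, each of size $\pm1$. Its values near $-\infty$ and near $+\infty$ add up to $d+1$. This gives the following.

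\begin{lem}\label{lem:values}
The function $w_{q^{(r)}}$ takes the value $d/2$ on some interval. If $q^{(r)}$ is anisotropic, it takes each of the values $0,1,\dots,d/2$ on some interval.
\end{lem}

\begin{proof}
The function $\nu_{q^{(r)}}$ takes a value $\leq d/2$ and a value $>d/2$, so it takes the value $d/2$. If $q^{(r)}$ is anisotropic, then $w_{q^{(r)}}$ vanishes on an interval by Witt's theorem. The jumps of $w_{q^{(r)}}$ have size at most one, so all intermediate values occur.
\end{proof}

Finally, follow the forms $Q_0\cos\theta+Q_1\sin\theta$ once around the circle. At each singular form, record $+$ or $-$ according to whether the number of positive eigenvalues rises or falls. The \emph{Krasnov invariant} of $X$ is the list of the lengths of the maximal runs of $+$, up to cyclic permutation and reversal. It determines the isotopy class of $X$; see \cite[Section 5.2]{JS}.

\subsection{Motives of quadrics}\label{sec:motives}
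We use Chow motives with coefficients in $\mathbb{F}_2$, and write $\T^i$ for the Tate motives. Let $q$ be a form of odd dimension $d+1\geq3$ over a field $K$, and let $M(q)$ be the motive of its quadric. Over $\overline K$ it becomes $\T^0\oplus\dots\oplus\T^{d-1}$, with each Tate motive occurring once. A direct summand $P$ of $M(q)$ thus determines a subset $\Lambda(P)\subset\{0,\dots,d-1\}$. We need the following results of Rost and Vishik; see \cite{Vis04}, and also \cite{KM} for (M4).

\begin{enumerate}
\item[(M1)] The Krull--Schmidt theorem holds for $M(q)$ and its summands. The sets $\Lambda(P)$, for the indecomposable summands $P$, partition $\{0,\dots,d-1\}$.
\item[(M2)] Let $U(q)$ be the indecomposable summand with $0\in\Lambda(U(q))$. If the quadrics of $q$ and $q'$ are stably birational, then $U(q)\cong U(q')$.
\item[(M3)] If $q$ has Witt index $w$ and anisotropic part $q_0$, then
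\[
M(q)\cong M(q_0)(w)\oplus\bigoplus_{0\leq i<w}(\T^i\oplus\T^{d-1-i}),
\]
and $M(q_0)$ has no Tate summand. Here $M(q_0)=0$ if $\dim q_0=1$.
\item[(M4)] Let $q_0$ be an anisotropic Pfister neighbor of dimension $2^l+k$, with $l\geq1$ and $0<k\leq2^l$. There is an indecomposable motive $R$ with $R_{\overline K}\cong\T^0\oplus\T^{2^l-1}$ such that $R,R(1),\dots,R(k-1)$ are summands of $M(q_0)$.
\end{enumerate}

Two indices are \emph{connected} over $K$ if they lie in the same part of the partition in (M1). Extending the field refines this partition. Thus indices that are connected over an extension of $K$ are connected over $K$.

\section{Birational maps between quadrics}\label{sec:maps}

\subsection{Changing the diagonalization}
In this subsection $K$ is any field and $\pi$ is a Pfister form over $K$ of dimension $n\geq2$. For $s\geq1$ and $a_0,\dots,a_s\in K^\times$, put
\[
\pi[a_0,\dots,a_s]=\langle a_0\rangle\perp\bigl(\pi\otimes\langle a_1,\dots,a_s\rangle\bigr).
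\]
The next lemma combines the transposition of \cite{AO} with Witt's chain equivalence theorem; compare \cite{Tot}. We include the proof.

\begin{lem}\label{lem:exchange}
If $\langle a_0,\dots,a_s\rangle\cong\langle b_0,\dots,b_s\rangle$, then $\pi[a_0,\dots,a_s]\approx\pi[b_0,\dots,b_s]$.
\end{lem}

\begin{proof}
If $s=1$, then $\pi[a_0,a_1]$ is similar to $\langle a_0a_1\rangle\perp\pi$, which depends only on the determinant of $\langle a_0,a_1\rangle$. Assume from now on that $s\geq2$.

We first show that the birational class of the quadric is unchanged by permutations of $a_0,\dots,a_s$. It suffices to exchange $a_0$ and $a_1$. An affine chart of the quadric is
\[
a_0+a_1\pi(x_1)+\sum_{i=2}^sa_i\pi(x_i)=0,\qquad (x_1,\dots,x_s)\in(\A^n)^s.
\]
Every non-zero value of a Pfister form is a similarity factor \cite[Chapter X, \S1]{Lam}. So there is a matrix $T\in\GL_n(K(x_1))$ with $\pi(Ty)=\pi(y)/\pi(x_1)$. Set
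\[
y_1=\frac{x_1}{\pi(x_1)},\qquad y_i=Tx_i\quad(2\leq i\leq s).
\]
The map $x_1\mapsto y_1$ is a birational involution of $\A^n$. Hence these formulas give an isomorphism $V\times(\A^n)^{s-1}\to V'\times(\A^n)^{s-1}$, for dense open subsets $V,V'\subset\A^n$ on which $\pi$ does not vanish. We have
\[
a_1+a_0\pi(y_1)+\sum_{i=2}^sa_i\pi(y_i)
=\frac{1}{\pi(x_1)}\Bigl(a_0+a_1\pi(x_1)+\sum_{i=2}^sa_i\pi(x_i)\Bigr).
\]
Because $s\geq2$, both affine quadrics dominate the first factor $\A^n$, so they meet the respective open sets. They are therefore birational.

By the chain equivalence theorem \cite[Chapter I, Theorem 5.2]{Lam}, two diagonalizations of a form are joined by a sequence of steps, each of which replaces two entries by the entries of an isometric binary form. Consider one such step. There are at least three entries, so after a permutation we may assume that the entry $a_0$ is not one of the two. The step then preserves the isometry class of $\pi[a_0,\dots,a_s]$.
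\end{proof}

\subsection{Rounding the signature}
We return to $F=\R(t)$, and let $\pi_l$ be the sum of $2^l$ squares. Lemma~\ref{lem:exchange} applies only to forms of a special shape. The point of the following induction is that the maps built from $\pi_1,\dots,\pi_{l-1}$ bring an arbitrary form into the shape required for $\pi_l$.

\begin{prop}\label{prop:rounding}
Let $d\geq2$ be even, let $2^l$ divide $d$, and let $q,q'$ be forms over $F$ of dimension $d+1$. If $\lceil\nu_q/2^l\rceil=\lceil\nu_{q'}/2^l\rceil$, then $q\approx q'$.
\end{prop}

\begin{proof}
We argue by induction on $l$. The case $l=0$ is Lemma~\ref{lem:witt}\eqref{item:similar}. Let $l\geq1$ and put $s=d/2^l$. The step function $\lceil\nu_q/2^{l-1}\rceil$ takes values in $\{0,\dots,2s+1\}$, so we can write
\[
\lceil\nu_q/2^{l-1}\rceil=2\alpha+\beta,
\]
with step functions satisfying $0\leq\alpha\leq s$ and $0\leq\beta\leq1$. Choose $a_0,\dots,a_s\in F^\times$ such that $\nu_{\langle a_0\rangle}=\beta$ and $\nu_{\langle a_1,\dots,a_s\rangle}=\alpha$. The form $p=\pi_l[a_0,\dots,a_s]$ has dimension $d+1$, and $\nu_p=2^l\alpha+\beta$. Hence $\lceil\nu_p/2^{l-1}\rceil=2\alpha+\beta$, and the induction hypothesis gives
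\[
q\approx\pi_l[a_0,\dots,a_s].
\]
On the other hand,
\[
\nu_{\langle a_0,\dots,a_s\rangle}=\alpha+\beta=\lceil(2\alpha+\beta)/2\rceil=\lceil\nu_q/2^l\rceil.
\]

Choose $b_0,\dots,b_s$ in the same way for $q'$. By hypothesis, $\langle a_0,\dots,a_s\rangle$ and $\langle b_0,\dots,b_s\rangle$ have the same step function $\nu$. In particular, $c=\prod a_i/\prod b_i$ is positive at almost every real point. Only the signs of $b_0$ were prescribed, so we may replace $b_0$ by $cb_0$. The two diagonal forms are then isometric by Lemma~\ref{lem:witt}\eqref{item:isometric}. Lemma~\ref{lem:exchange} now gives
\[
q\approx\pi_l[a_0,\dots,a_s]\approx\pi_l[b_0,\dots,b_s]\approx q'.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:rounding}
Let $d\geq2$ be even and let $e=v_2(d)$. If two forms $q,q'$ over $F$ of dimension $d+1$ satisfy $\lceil w_q/2^e\rceil=\lceil w_{q'}/2^e\rceil$, then $q\approx q'$.
\end{cor}

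\begin{proof}
Multiply $q$ by a polynomial that is negative exactly where $\nu_q>d/2$. This does not change the quadric, and afterwards $\nu_q=w_q$. Do the same for $q'$, and apply Proposition~\ref{prop:rounding} with $l=e$.
\end{proof}

Since $\lceil w/2^e\rceil$ counts the non-negative multiples of $2^e$ that are smaller than $w$, the hypothesis of Corollary~\ref{cor:rounding} can be restated as follows:
\begin{equation}\label{eq:levels}
\{w_q>b\}=\{w_{q'}>b\}\text{ up to finite sets, whenever } 0\leq b<d/2\text{ and }2^e\mid b.
\end{equation}

\section{Rationality over $\R$}\label{sec:rationality}

\subsection{Quadric fibrations over the line}
The following proposition applies to any real quadric fibration over $\P^1$ of odd relative dimension with smooth generic fiber, whatever its singular fibers.

\begin{prop}\label{prop:rational}
Let $d\geq2$ be even, let $e=v_2(d)$, and let $q$ be a form over $F$ of dimension $d+1$. Let $V_b\subset\P^1(\R)$ be the closure of $\{w_q>b\}$. Assume that $V_b$ is non-empty and connected for every multiple $b$ of $2^e$ with $0\leq b<d/2$. Then $F(q)$ is purely transcendental over $\R$.

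If moreover $q$ is anisotropic, then after a real M\"obius transformation of $t$ we have $q\approx\langle\lambda_0-t,\dots,\lambda_d-t\rangle$, for real numbers $\lambda_i$ that are not all equal.
\end{prop}

\begin{proof}
If $q$ is isotropic, then $F(q)$ is purely transcendental over $F$, hence over $\R$. Otherwise $V_0\neq\P^1(\R)$ by Witt's theorem, and we choose the coordinate $t$ so that $\infty\notin V_0$.

Write $d=2^e(2s+1)$. The relevant values of $b$ are $2^ek$ with $0\leq k\leq s$. By assumption $V_{2^ek}=[\alpha_k,\beta_k]$, where
\[
\alpha_0\leq\dots\leq\alpha_s<\beta_s\leq\dots\leq\beta_0.
\]
For $0\leq b<d/2$, put
\[
\lambda_b=\alpha_{\lfloor b/2^e\rfloor},\qquad\lambda_{d-b}=\beta_{\lfloor b/2^e\rfloor},
\]
and choose $\lambda_{d/2}\in(\alpha_s,\beta_s)$. Then $\lambda_0\leq\dots\leq\lambda_d$. For $q'=\langle\lambda_0-t,\dots,\lambda_d-t\rangle$, the value $\nu_{q'}(x)$ is the number of $i$ with $\lambda_i<x$. Consequently, up to a finite set,
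\begin{equation}\label{eq:linear}
\{w_{q'}>b\}=\{b+1\leq\nu_{q'}\leq d-b\}=(\lambda_b,\lambda_{d-b})\qquad(0\leq b<d/2).
\end{equation}
So \eqref{eq:levels} holds, and $q\approx q'$ by Corollary~\ref{cor:rounding}. The equation $q'=0$ reads
\[
t=\frac{\lambda_0x_0^2+\dots+\lambda_dx_d^2}{x_0^2+\dots+x_d^2},
\]
and the right side is not constant. Hence $F(q')=\R(\P^d)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:X} and~\ref{thm:fano}}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
For $q=q^{(r)}$ we have $V_b=U_{r+1+b}$ by \eqref{eq:U}. For $0\leq b<d/2$ these sets are non-empty by Lemma~\ref{lem:values}, and when $2^e\mid b$ they are connected by \eqref{eq:condition}. Proposition~\ref{prop:rational} shows that $\cQ^{(r)}$ is $\R$-rational. By Theorem~\ref{thm:JS}, $F_r(X)$ is then birational to $\Sym^{r+1}\P^d$, which is $\R$-rational by Mattuck's theorem \cite{Mat}.
\end{proof}

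\begin{lem}\label{lem:necessary}
Let $N$ be even and $0\leq r\leq N/2-2$. If $F_r(X)(\R)$ is non-empty and connected, then $U_{r+1}$ is connected.
\end{lem}

\begin{proof}
Suppose that $U_{r+1}$ is disconnected. It is a finite union of closed arcs with non-empty interior. We can therefore choose real numbers $\lambda,\mu\notin U_{r+1}$ such that $\varphi=(t-\lambda)/(t-\mu)$ takes both signs on the interior of $U_{r+1}$. Choosing them generally, we may assume that the fibers of $\cQ^{(r)}$ over $\lambda$ and $\mu$ are defined by definite forms.

Let $K=\R(F_r(X))=\R(\Sym^{r+1}\cQ^{(r)})$, and let $L/K$ be the finite extension given by the function field of $\cQ^{(r)}\times\Sym^r\cQ^{(r)}$. View $\varphi$ as an element of $L$ through the first factor, and put $\Phi=N_{L/K}(\varphi)$. On cycles of real points we have $\Phi(z_0+\dots+z_r)=\prod\varphi(z_i)$. This product takes each sign on a non-empty open subset of $\cQ^{(r)}(\R)^{r+1}$. So $\Phi$ takes each sign on a non-empty open subset of $F_r(X)(\R)$.

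Let $D\subset F_r(X)$ be a prime divisor with formally real function field. Then
\[
v_D(\Phi)=\sum_u f_u\,u(\varphi),
\]
where $u$ runs over the normalized valuations of $L$ above $v_D$, and $f_u$ is the residue degree. If $u(\varphi)\neq0$, then the center of $u$ on $\cQ^{(r)}$ lies over $\lambda$ or $\mu$. A definite form is then isotropic over the residue field of $u$, so that field is not formally real. An extension of odd degree of a formally real field is formally real, so $f_u$ is even. Thus $v_D(\Phi)$ is even.

If the function field of a prime divisor is not formally real, its real points have codimension at least two in $F_r(X)(\R)$. It follows that the sign of $\Phi$ extends to a locally constant function on the complement of a closed semialgebraic subset of codimension at least two. Removing such a subset does not disconnect a connected manifold. As both signs occur, $F_r(X)(\R)$ is disconnected.
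\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
A smooth projective $\R$-rational variety has non-empty connected real locus. Conversely, if $N-2r-2=2^e$, then the only index occurring in \eqref{eq:condition} is $a=r+1$. Apply Lemma~\ref{lem:necessary} and Theorem~\ref{thm:fano}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X}]
Here $r=0$ and $N=d+2$. Put $q=q^{(0)}$, $\nu=\nu_q$ and $e=v_2(d)$. Since $X$ is birational to $\cQ^{(0)}$, we may assume that $q$ is anisotropic. By Witt's theorem, some smooth member of the pencil has Witt index one. Choose it as $Q_1$, with the sign for which it has exactly one positive eigenvalue.

Then $\nu=0$ near $-\infty$ and $\nu=d+1$ near $+\infty$. There are at most $d+3$ jumps, each of size $\pm1$, so at most one jump is downward.

If no jump is downward, then every set $\{w_q>b\}=\{b+1\leq\nu\leq d-b\}$ with $0\leq b<d/2$ is an interval, up to a finite set. So \eqref{eq:condition} holds and $X$ is $\R$-rational.

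Otherwise, the successive values of $\nu$ are
\[
0,\,1,\,\dots,\,i+1,\;i,\;i+1,\,\dots,\,d+1
\]
for some $0\leq i\leq d$. Put $j=d-i$. The real line accounts for half of the circle of forms. On it we see $i+1$ jumps in one direction, one in the other, and $j+1$ in the first direction. On the other half the directions are reversed. So the Krasnov invariant is $(i+1,j+1,1)$.

For $0\leq b<d/2$, the closure of $\{b+1\leq\nu\leq d-b\}$ is disconnected exactly when $i=b$ or $i=d-b$, that is, when $b=\min(i,j)$. Lemma~\ref{lem:necessary} therefore gives $i,j>0$. The number $d/2$ is not divisible by $2^e$, so \eqref{eq:condition} fails exactly when $2^e$ divides both $i$ and $j$.

If $v_2(i)=v_2(j)$, then $e=v_2(i+j)>v_2(i)$. In this case \eqref{eq:condition} holds, and $X$ is $\R$-rational by Theorem~\ref{thm:fano}. If $v_2(i)\neq v_2(j)$, then $e=\min(v_2(i),v_2(j))$, and $2^e$ divides both. The exceptional classes thus correspond to the unordered pairs $\{2^ek,2^e(m-k)\}$ with $0<k<m$, and there are $(m-1)/2$ of these.
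\end{proof}

\begin{exmp}\label{exmp:spheres}
Let $a_0,\dots,a_i$ be distinct positive numbers, and likewise $b_0,\dots,b_j$. The equations
\[
\sum_{k=0}^ix_k^2+\sum_{k=0}^jy_k^2=z^2,\qquad
\sum_{k=0}^ia_kx_k^2=\sum_{k=0}^jb_ky_k^2
\]
define a smooth intersection of two quadrics with Krasnov invariant $(i+1,j+1,1)$. Its real points lie in the chart $z=1$, so it contains no real line. The map $(x,y)\mapsto(x/|x|,y/|y|)$ identifies its real locus with $S^i\times S^j$. By Theorem~\ref{thm:X}, it is $\R$-rational whenever $i,j>0$ and $v_2(i)=v_2(j)$.
\end{exmp}

\section{The birational classification over $\R(t)$}\label{sec:converse}

We now show that no further rounding is possible for a hyperbolic reduction. Each real closure of $F$ supplies a few connections between Tate motives. Taken together, they place all the relevant indices in the summand $U(q)$.

\begin{lem}\label{lem:connections}
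Let $d\geq2$ be even and let $e=v_2(d)$. Let $q$ be a form over $F$ of dimension $d+1$ such that $w_q$ takes each of the values $0,\dots,d/2-1$ on some interval. Then $\Lambda(U(q))$ contains every multiple $b$ of $2^e$ with $0\leq b<d/2$.
\end{lem}

\begin{proof}
For $1\leq p\leq d/2$, put
\[
p^-=d/2-p,\qquad p^+=d/2+p-1.
\]
Choose an ordering of $F$ that places $t$ in an interval on which $w_q=d/2-p$, and let $K$ be the real closure. Then $q_K$ has Witt index $w=d/2-p$. Its anisotropic part is definite of dimension $2p+1$, and is therefore a Pfister neighbor.

Define $l\geq1$ by $2^{l-1}\leq p<2^l$. Then $2p+1=2^l+k$ with $0<k<2^l$. By (M3) and (M4), $M(q_K)$ has indecomposable summands $R(w)$ and $R(w+k-1)$. With $p_1=2^l-p$, their index sets are
\[
\{w,\;w+2^l-1\}=\{p^-,p_1^+\},\qquad
\{w+k-1,\;w+k+2^l-2\}=\{p_1^-,p^+\}.
\]
So $p^-$ is connected to $p_1^+$, and $p^+$ is connected to $p_1^-$, over $K$ and hence over $F$.

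If $p$ is a power of $2$, then $p_1=p$, so $p^-$ and $p^+$ are connected. Otherwise $1\leq p_1<p$ and $v_2(p_1)=v_2(p)$. By induction on $p$, both $p^-$ and $p^+$ are connected over $F$ to $(2^{v_2(p)})^-$.

Now let $2^e\mid b$ and $0\leq b<d/2$. The integers $d/2-b$ and $d/2$ both have valuation $e-1$. Hence $b=(d/2-b)^-$ is connected to $(d/2)^-=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Put $q=q^{(r)}$. The implication \eqref{item:round}$\Rightarrow$\eqref{item:bir} is Corollary~\ref{cor:rounding}, and \eqref{item:bir}$\Rightarrow$\eqref{item:stbir} is clear.

Assume \eqref{item:stbir}, so that $U(q)\cong U(q')$ by (M2). Let $b$ be a multiple of $2^e$ with $0\leq b<d/2$. The form $q$ is anisotropic by Theorem~\ref{thm:JS}, so Lemmas~\ref{lem:values} and~\ref{lem:connections} give
\[
b\in\Lambda(U(q))=\Lambda(U(q')).
\]
Let $K$ be any real closure of $F$. By (M3), the Witt index of $q_K$ exceeds $b$ if and only if $\T^b$ is a summand of $M(q_K)$. The index $b$ does not occur in a complement of $U(q)$. By the Krull--Schmidt theorem, the condition is therefore equivalent to $\T^b$ being a summand of $U(q)_K$. The same reasoning applies to $q'$. So the Witt index of $q_K$ exceeds $b$ if and only if that of $q'_K$ does. Letting $K$ vary, we obtain \eqref{eq:levels}, which is \eqref{item:round}.

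It remains to prove the last assertion. If \eqref{eq:condition} holds, the birational map is provided by Proposition~\ref{prop:rational}. Conversely, suppose that such a map exists. Then $q\approx q'$ for a non-degenerate form $q'=A+tB$, where $A$ and $B$ are real forms in $d+1$ variables. Since $w_q$ vanishes on an interval, so does $w_{q'}$ by \eqref{item:round}. After a change of coordinate and of sign, we may assume that $B$ is negative definite. Simultaneous diagonalization gives $q'\cong\langle\lambda_0-t,\dots,\lambda_d-t\rangle$ with $\lambda_0\leq\dots\leq\lambda_d$. By \eqref{eq:linear}, each set $\{w_{q'}>b\}$ is an interval up to a finite set. Now \eqref{eq:levels} and \eqref{eq:U} give \eqref{eq:condition}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:classification} also applies when the real locus is disconnected. Suppose that $X$ has even dimension $d$, a real point, and no real line, and let $m$ be the odd part of $d$. In the notation of the proof of Theorem~\ref{thm:X}, the function $\lceil\nu/2^e\rceil$ has at most $m+3$ jumps. Within a given isotopy class, the birational type of $X$ therefore depends on the positions of at most $m+3$ of the $d+3$ singular members of the pencil.
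\end{rem}

\end{document}
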